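\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dd}{{\rm d}}
\newcommand{\rL}{{\mathrm{L}}}
\newcommand{\rR}{{\mathrm{R}}}
\newcommand{\eC}{\eta_{\rm C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Optimal power of a thermoelectric engine with many energy-sorted wires}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a classical engine in which non-interacting particles leave two
ideal gas reservoirs through one opening each and are sorted by energy into
$n$ differently biased wires. At arbitrary temperatures we find the exact
power--efficiency frontier for $n\to\infty$, its exact $n^{-2}$ correction,
and for every $n$ a bound that is sharp near Carnot's efficiency. The best
power at a small distance $\chi$ from that efficiency is of order
$\min(n\chi^2,\chi)$. Three wires already exceed the known scattering bound,
and many wires give the linear law reported for interacting gases.
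\end{abstract}

\maketitle

A steady-state engine between temperatures $T_\rL>T_\rR$ is judged by its
power $P$ and by the distance of its efficiency $\eta$ from
$\eC=1-T_\rR/T_\rL$. Horvat, Prosen and Casati \cite{hpc} showed that two ideal
gas reservoirs, joined by two biased wires with step-like scatterers, can
approach $\eC$ at a power exponentially small in $1/(\eC-\eta)$. Narrow energy
filters do better \cite{mahan,humphrey,nano}. The best filter at given power
was found by Whitney for fermions \cite{whitney} and by Luo {\em et al.} for
classical particles \cite{luo} (see \cite{ding} for phonon losses). It gives
$P\propto(\eC-\eta)^2$, and a third terminal does not change this law
\cite{whitney3}. The linear law $P\propto\eC-\eta$ is allowed by a bound
proposed for conductors with inelastic probes \cite{brandner}, and simulations
indicate that large interacting gases reach it \cite{luo}.

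Here we show that the linear law requires no interactions, inelastic
scattering or magnetic field. It suffices to let many wires share the same two
openings, each wire serving its own band of energies. Giving each band its own
voltage is the idea of the tandem solar cell \cite{devos}, and extra filtered
terminals were recently found to raise the power of a hot-carrier converter
\cite{extra}. Our contribution is the optimization over all transmission
functions and biases, together with its sharp dependence on the number $n$ of
wires. The main results are Eqs.~(\ref{eq:main1}), (\ref{eq:main2}) and
(\ref{eq:main3}). We set $k_{\rm B}=1$.

Reservoir $\nu\in\{\rL,\rR\}$ has a single one-dimensional opening. It injects
particles of kinetic energy $\epsilon\ge0$ at the rate
$f_\nu(\epsilon)=\gamma_\nu\beta_\nu e^{-\beta_\nu\epsilon}$ per unit energy,
where $\beta_\nu=1/T_\nu$. A particle that crosses wire $i$ from left to right
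delivers work $U_i$ to a load, and its kinetic energy changes from
$\epsilon+U_i$ to $\epsilon$. Let $\cT_i(\epsilon)\ge0$ be the probability of
this crossing, and by time-reversal symmetry also of the reverse one. All other
particles are reflected elastically. The only constraints are that $\cT_i$
vanishes unless $\epsilon\ge0$ and $\epsilon+U_i\ge0$, and that
\begin{equation}
 \sum_{i=1}^n\cT_i(\epsilon)\le1\>,\qquad
 \sum_{i=1}^n\cT_i(\epsilon-U_i)\le1\>.
 \label{eq:cap}
\end{equation}
The engine of Ref.~\cite{hpc} has $n=2$ and $\cT_i\in\{0,a_i\}$, with fixed
fractions $a_1+a_2=1$ of each opening assigned to the two wires. Our optimal
engines are deterministic: $\cT_i$ equals 1 on an interval, called a
{\em window}, and 0 elsewhere. If the windows are disjoint and numbered by
increasing energy, and $0\le U_1\le\dots\le U_n$, then the shifted windows are
also disjoint and (\ref{eq:cap}) holds.

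The particle current in wire $i$ is $j_i=\int\dd j_i$, with
\begin{equation}
 \dd j_i=\cT_i(\epsilon)\,[f_\rL(\epsilon+U_i)-f_\rR(\epsilon)]\,\dd\epsilon\>.
\end{equation}
We fix the injection rate $\gamma=\gamma_\rR$ of the cold reservoir and let
stationarity, $\sum_ij_i=0$, determine $\gamma_\rL$. The power is
$P=\sum_iU_ij_i$, the rejected heat is $Q_\rR=\sum_i\int\epsilon\,\dd j_i$, and
$\eta=P/(P+Q_\rR)$. With $u=\beta_\rR\epsilon$ we have
$f_\rL(\epsilon+U_i)/f_\rR(\epsilon)=e^{z_i}$, where
\begin{equation}
 z_i(u)=\eC u-b_i\>,\quad
 b_i=\beta_\rL U_i-\ln\frac{\gamma_\rL\beta_\rL}{\gamma\beta_\rR}\>.
\end{equation}
Write $\langle A\rangle=\sum_i\int_0^\infty\dd u\,e^{-u}\,\cT_i\,A(z_i,u)$.
Stationarity reads $\langle e^z-1\rangle=0$, and the scaled rejected heat and
entropy production are
\begin{equation}
 q=\langle u(e^z-1)\rangle\>,\qquad s=\langle z(e^z-1)\rangle\>.
\end{equation}
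Since $U_i=T_\rL(\eC u-z_i)+{\rm const}$, we get $Q_\rR=\gamma T_\rR q$ and
$P=\gamma T_\rL(\eC q-s)$. For $P>0$ we define the scaled power $p$ and the
{\em deficit} $\chi$ by
\begin{equation}
 p=\frac{P}{\gamma T_\rL\eC^2}\>,\quad
 \chi=\frac{T_\rL}{T_\rR}\Big(\frac{\eC}{\eta}-1\Big)=\frac{s}{\eC q-s}\>.
\end{equation}
We seek $p_n(\chi)$, the supremum of $p$ over all $n$-wire engines with deficit
at most $\chi$.

Any ordered windows with $b_1\le\dots\le b_n$ and $\langle e^z-1\rangle=0$
define a stationary engine, by the choice $U_i=T_\rL(b_i-b_1)$ and
$\gamma_\rL=\gamma e^{-b_1}T_\rL/T_\rR$. All our examples have $b_1>0$, so their
power is not bought with a dense hot reservoir. Our upper bounds hold for every
$\gamma_\rL$.

One identity underlies everything below. Take $0<k\le\eC$ and any real $c$, and
put $\kappa=k(u-c)$. Stationarity gives
\begin{equation}
 \eC p\,[k-(\eC-k)\chi]=kq-s=\langle(\kappa-z)(e^z-1)\rangle\>.
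 \label{eq:id}
\end{equation}

We first let the wires be arbitrarily many. At each $u$ the last integrand is
largest for $z=\zeta(u)$, where
\begin{equation}
 \zeta+1-e^{-\zeta}=\kappa\>,\quad\mbox{i.e.}\quad
 \zeta=-\ln W(e^{1-\kappa})\>,
 \label{eq:zeta}
\end{equation}
and $W$ is Lambert's function. (The same form appears in the minimization of
the Jeffreys divergence \cite{nielsen}.) Indeed, with $\delta=z-\zeta$,
substitution shows that
\begin{align}
 &(\kappa-z)(e^z-1)=4\sinh^2(\zeta/2)-D(\delta)\>,\nonumber\\
 &D(\delta)=e^{\zeta}[(\delta-1)e^\delta+1]+e^\delta-1-\delta\>.
\end{align}
The function $D$ vanishes at $\delta=0$, grows with $|\delta|$ on either side,
and equals $(1+e^\zeta)[\delta^2/2+O(\delta^3)]$.

We have $0<\zeta'=k/(1+e^{-\zeta})<k<1$. Hence
$\int_0^\infty e^{\zeta-u}\dd u$ converges, and it decreases from $\infty$ to
$0$ as $c$ grows. We fix $c=c(k)$ by setting it equal to 1. Then $c>0$, because
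$\zeta$ must change sign. The profile $\zeta$ is a stationary engine with a
continuum of wires, for which
\begin{equation}
 (q^*,s^*)=\int_0^\infty\dd u\,e^{-u}(e^\zeta-1)\,(u,\zeta)\>.
 \label{eq:star}
\end{equation}
Its power and deficit are $p^*(k)=(\eC q^*-s^*)/\eC^2$ and
$\chi^*(k)=s^*/(\eC q^*-s^*)$. We count reflection as a wire $i=0$ with $z_0=0$
and $\cT_0=1-\sum_{i\ge1}\cT_i$. Then (\ref{eq:id}) becomes, for every engine,
\begin{align}
 &\eC p\,[k-(\eC-k)\chi]=\Phi-L\>,\label{eq:loss}\\
 &\Phi=kq^*-s^*=\int_0^\infty\dd u\,e^{-u}\,4\sinh^2(\zeta/2)>0\>,\nonumber\\
 &L=\sum_{i=0}^n\int_0^\infty\dd u\,e^{-u}\,\cT_i\,D(z_i-\zeta)\ge0\>.\nonumber
\end{align}
The profile itself has $L=0$. Therefore
\begin{equation}
 p\le p^*(k)\,(1-L/\Phi)\quad\mbox{whenever}\quad\chi\le\chi^*(k)\>,
 \label{eq:upper}
\end{equation}
and for $k=\eC$ this holds with no condition on $\chi$.

Applying (\ref{eq:loss}) with each of two values $k_1<k_2$ to the profile of
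the other gives $k_1\Delta q^*<\Delta s^*<k_2\Delta q^*$, and so
$\Delta q^*>0$. Together with $s^*/q^*<k$, this shows that $p^*$ and $\chi^*$
increase strictly with $k$, and that $\chi^*\to0$ as $k\to0$. The continuous
curve $(\chi^*,p^*)$ thus runs from Carnot's efficiency to maximum power.

We now show that this curve is the exact frontier, and find how fast $n$ wires
approach it. {\em For every $0<k<\eC$, as $n\to\infty$,}
\begin{align}
 &p_n(\chi^*(k))=p^*(k)\Big[1-\frac{C}{\Phi\,n^2}+o(n^{-2})\Big]\>,
 \label{eq:main1}\\
 &C=\Big(\int_0^\infty w^{1/3}\dd u\Big)^3,\quad
 w=\frac{e^{-u}(1+e^\zeta)(\eC-\zeta')^2}{24}\>.\nonumber
\end{align}
{\em For $k=\eC$ the same formula gives the maximum power of $n$ wires.} The
function $B(u)=\eC u-\zeta(u)$ is strictly increasing, and
$z_i-\zeta=B(u)-b_i$. Minimizing $L$ therefore means approximating $B$ by $n$
constants, and we adapt the quantization argument of Panter and Dite
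\cite{panter}.

To bound $L$ from below, fix a small $\alpha>0$ and a finite union $I$ of
compact intervals that avoids $u=c$. There is a positive
$\delta_0<\min_I|\zeta|$ such that
$D\ge(1-\alpha)(1+e^\zeta)\min(\delta^2,\delta_0^2)/2$ on $I$, for all
$\delta$. Cut $I$ into $N$ pieces of lengths $\ell_a$, on each of which $B$
varies by less than $\delta_0$. Suppose that $n_a$ of the $b_i$ lie strictly
inside the range of $B$ on piece $a$. They split this range into at most
$n_a+1$ parts. For every $i$, including $i=0$, the number
$\min(|z_i-\zeta|,\delta_0)$ is at least the distance from $B(u)$ to the
nearest end point of a part. Over a part of length $\Lambda$ the square of this
distance integrates to $\Lambda^3/12$. By convexity, a short enough piece then
contributes at least $(1-2\alpha)w_a\ell_a^3/(n_a+1)^2$ to $L$, where $w_a$ is
a value of $w$ on it. Since $\sum_an_a\le n$, H\"older's inequality gives
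\begin{equation}
 L\ge\frac{1-2\alpha}{(n+N)^2}\Big(\sum_aw_a^{1/3}\ell_a\Big)^3
\end{equation}
for every $n$-wire engine. We let $n\to\infty$, then refine the pieces, and
finally let $\alpha\to0$ and $I\to(0,\infty)$. This gives
$L\ge(C-o(1))/n^2$, and (\ref{eq:upper}) yields one half of (\ref{eq:main1}).

For the other half take the probability density
$\rho\propto w^{1/3}+\alpha(1+u)^{-2}$. Cut $[0,R]$, with $R=n^{1/3}$, into $n$
windows $I_i$ of equal $\rho$-mass. The window at $u$ has width
$\Delta=O((1+u)^2/n)$, which is uniformly small. Define $b_i$ by
\begin{equation}
 \int_{I_i}e^{z_i-u}\dd u=\lambda\int_{I_i}e^{\zeta-u}\dd u\>,
\end{equation}
where the common factor $\lambda=1+O(e^{-(1-k)R})$ is chosen to make the engine
exactly stationary. Then $e^{b_i}\lambda$ is a weighted mean of $e^B$ over
$I_i$. So the $b_i$ increase, $b_1>0$ for large $n$, and on a window with
midpoint $\bar u$,
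\begin{equation}
 z_i-\zeta=B'(\bar u)(u-\bar u)+O(\Delta^2)+\ln\lambda\>.
\end{equation}
The reflected tail $u>R$ adds $O(e^{-(1-k)R})$ to $L$. On $[0,R]$ the integrand
of $n^2L$ is at most a constant times $(1+u)^4e^{-(1-k)u}$. Dominated
convergence gives $n^2L\to\int w\rho^{-2}\dd u$, which tends to $C$ as
$\alpha\to0$. For $k=\eC$, Eq.~(\ref{eq:loss}) completes the proof.

For $k<\eC$ we must also match the deficit exactly. Keep the windows and build
the biases from the profile of a nearby value $k'$. The estimates above are
locally uniform in $k'$. The deficit of this engine is continuous in $k'$ and
tends to the strictly increasing function $\chi^*(k')$. It therefore equals
$\chi^*(k)$ at some $k'=k_n\to k$. Apply (\ref{eq:loss}) at $k_n$ both to this
engine and to the profile of $k$, whose loss is non-negative. Subtracting the
two equations gives
\begin{equation}
 p\ge p^*(k)-\frac{L}{\eC[k_n-(\eC-k_n)\chi^*(k)]}\>.
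\end{equation}
The denominator tends to $\Phi/p^*(k)$, so (\ref{eq:main1}) follows.

These results become elementary for small $k$. We have $|\zeta|\le|\kappa|$,
and $\zeta/\kappa\to1/2$ as $\kappa\to0$. By dominated convergence the
condition on $c$ gives $c\to1$, and (\ref{eq:star}) gives $q^*\simeq k/2$ and
$s^*\simeq k^2/4$. At any temperatures, then, $p^*/\chi^*\to1$, and the
frontier leaves the Carnot point {\em linearly}:
\begin{equation}
 \eta=\eC\,[1-(T_\rR/T_\rL)\,p+o(p)]\>.
\end{equation}
In the {\em linear regime} $\eC\to0$ this approximation covers all
$k\le\eC$, and we find
\begin{equation}
 p^*=\frac{\eta}{\eC}\Big(1-\frac{\eta}{\eC}\Big)\>,\qquad
 \frac{C}{\Phi}=\frac{9}{4\chi^2}\>.
\end{equation}
This is the parabola of a thermoelectric with infinite figure of merit, which
the interacting gases of Ref.~\cite{luo} approach in simulations.

We return to arbitrary temperatures and study the Carnot limit at fixed
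$n\ge2$. For $1\le m\le n-1$ let
\begin{equation}
 G_m(c)=mc^3+27(n-m)e^{-3-c}\>.
\end{equation}
Its minimum over $c\ge0$ lies at the root $c_m$ of $mc^2=9(n-m)e^{-3-c}$, and
$c_1>\dots>c_{n-1}$. {\em Every $n$-wire engine obeys}
\begin{equation}
 p\le\tfrac98M_n\chi^2\>,\qquad M_n=\max_mG_m(c_m)\>,
 \label{eq:main2}
\end{equation}
{\em and the bound is sharp: $p_n(\chi)/\chi^2\to9M_n/8$ as $\chi\to0$.}

To prove it, take $c\ge0$ and $k<\eC$ in (\ref{eq:id}), and put
$\xi=k/(\eC-k)$. The left side is $\eC(\eC-k)\,p\,(\xi-\chi)$. For wire $i$
define $u_i=b_i/\eC$ and $u_i'=u_i+\xi(u_i-c)$, so that
\begin{equation}
 z_i=\eC(u-u_i)\>,\qquad\kappa-z_i=(\eC-k)(u_i'-u)\>.
\end{equation}
The integrand of (\ref{eq:id}) is positive only between $u_i$ and $u_i'$. Over
this interval $z_i(\kappa-z_i)$ integrates to
$\eC(\eC-k)\xi^3|u_i-c|^3/6$. There are three cases.

If $u_i>c$, then $z_i\ge0$ on the interval, and
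$e^{-u}(e^{z_i}-1)\le z_ie^{z_i-u}\le z_ie^{-u_i}$. Moreover
$(u_i-c)^3e^{-u_i}\le27e^{-3-c}$. If $u_i<c$, then $z_i\le0$ and
$e^{-u}|e^{z_i}-1|\le|z_i|$ for $u\ge0$. The interval meets $u>0$ only if
$u_i>0$, and in that case $|u_i-c|^3\le c^3$. If $u_i=c$, the interval is
empty. Summing over the wires with $\cT_i\le1$, we obtain
\begin{equation}
 p\,(\xi-\chi)\le\frac{\xi^3}{6}\big[n_-c^3+27n_+e^{-3-c}\big]\>,
 \label{eq:count}
\end{equation}
where $n_-$ and $n_+$ count the $u_i$ strictly below and strictly above $c$.
Wires with $u_i\le0$ contribute nothing positive, so negative $u_i$ may be
replaced by 0 in this count.

It remains to choose $c$. Order the wires so that $0\le u_1\le\dots\le u_n$.
Set $u_0=0$, $c_0=\infty$, $c_n=0$ and $G_0(c_0)=G_n(c_n)=0$. Let $m$ be the
largest index with $u_m<c_m$, so that $m<n$ and $u_{m+1}\ge c_{m+1}$.
If $u_{m+1}\ge c_m$, choose $c=c_m$. The bracket in (\ref{eq:count}) is then at
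most $G_m(c_m)$. Otherwise choose $c=u_{m+1}\in[c_{m+1},c_m)$. The bracket is
then at most $H(c)=mc^3+27(n-m-1)e^{-3-c}$. The function $H$ is convex and lies
below both $G_m$ and $G_{m+1}$, so
$H(c)\le\max\{G_m(c_m),G_{m+1}(c_{m+1})\}$. In either case the bracket is at
most $M_n$, and the choice $\xi=3\chi/2$ gives (\ref{eq:main2}).

To attain the bound, take the maximizing $m$, put $c=c_m$, and let
$\varepsilon\to0$. Place $m$ adjacent windows of width $\varepsilon c$ starting
at $u=0$, each with $z_i=0$ at its upper edge. Place $n-m$ adjacent windows of
width $3\varepsilon$ starting at $u=c+3$, each with $z_i=0$ at its lower edge.
The $b_i$ increase. To leading order the two groups carry the currents
$-\gamma\eC\varepsilon^2mc^2/2$ and
$9\gamma\eC\varepsilon^2(n-m)e^{-3-c}/2$, which cancel by the definition of
$c_m$. Changing one width by a factor $1+o(1)$ makes the cancellation exact.
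Using $M_n=mc^2(c+3)$, we find $q\simeq\eC M_n\varepsilon^2/2$ and
$s\simeq\eC^2M_n\varepsilon^3/3$. Hence $\chi\simeq2\varepsilon/3$ and
$p\simeq M_n\varepsilon^2/2\simeq9M_n\chi^2/8$.

The first constants are $M_2\approx0.94$ and $M_3\approx1.68$. Let
$\hat c=3W(1/e)$, which solves $c^3=27e^{-3-c}$, and let
$\hat M=\hat c^3\approx0.583$. Then $M_n\le\max_mG_m(\hat c)=n\hat M$. Taking
$m/n\to\hat c/(3+\hat c)$ gives $c_m\to\hat c$, so $M_n/n\to\hat M$.

The argument also solves the Carnot limit of the original model \cite{hpc} for
arbitrary scatterers. If $\cT_i\le a_i$ with $\sum_ia_i=1$, each wire enters
(\ref{eq:count}) with weight $a_i$. The choice $c=\hat c$ gives
$p\le9\hat M\chi^2/8$, whatever the number of wires. Two windows as above, with
$a_1=\hat c/(3+\hat c)$, attain this bound as $\chi\to0$. The step filters of
Ref.~\cite{hpc} have only $\ln p\simeq-2/\chi$. The further factor $n$ comes
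entirely from sharing the openings.

The quadratic and linear laws join into a single estimate. {\em For all
temperatures, all $n\ge2$ and all $0<\chi\le1/2$,}
\begin{equation}
 3\times10^{-4}\le\frac{p_n(\chi)}{\min(n\chi^2,\chi)}\le2\>.
 \label{eq:main3}
\end{equation}
For the upper bound we already have $p\le0.66\,n\chi^2$. In addition,
$e^\kappa\ge e^z(1+\kappa-z)$ and $e^z\ge1+z$ imply
$(\kappa-z)(e^z-1)\le e^\kappa-1-\kappa$. For $c=1$ the right side of
(\ref{eq:id}) is therefore at most $e^{-k}/(1-k)-1\le k^2/[2(1-k)]$. Since
$\eC-k\le\eC(1-k)$, this gives $p(\xi-\chi)\le\xi^2/2$. The choice $\xi=2\chi$
yields $p\le2\chi$.

For the lower bound put $g=\eC\chi/6$, $m=\lfloor n/2\rfloor$ and
$\ell=\min(m\chi/6,1)$. Cut each of $[0,\ell]$ and $[2,2+\ell]$ into $m$ equal
windows. At the lower edge of each window set $z_i=-2g$ in the first group and
$z_i=g$ in the second. The $b_i$ then increase, and $g\le|z_i|\le2g$ in all
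windows. The two groups carry opposite currents, each of size at least
$\gamma e^{-3}g\ell$. Shorten the windows of the stronger group until both
currents have the same size $\gamma J$. Then $q\ge J$ and $s\le4gJ$, so the
deficit is at most $4g/(\eC-4g)\le\chi$. The power is
$p\ge2J/(3\eC)\ge e^{-3}\chi\ell/9$. Since $\ell\ge\min(n\chi,1)/18$ and
$e^{-3}/162>3\times10^{-4}$, Eq.~(\ref{eq:main3}) follows.

We can now compare directly with Refs.~\cite{whitney,luo}. There the net
particle current is returned at no cost by an ideal lead. In our notation both
chemical potentials lie at $\epsilon=0$, stationarity is dropped, and
(\ref{eq:id}) holds with $c=0$. We have $\gamma=T_\rR/h$, with $h$ Planck's
constant, and $e^{-u}(e^z-1)$ is replaced by $f(u-z)-f(u)$. Here $f$ is the
Boltzmann function on $u\ge0$ or the Fermi function on the whole line. Between
$u_i$ and $u_i'$, both $u$ and $u-z_i$ have the sign of $u_i$ and modulus at
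least $|u_i|$. Hence $|f(u-z_i)-f(u)|\le|z_if'(u_i)|$, and the steps leading to
(\ref{eq:main2}) give
\begin{equation}
 p\le\tfrac98\,nM\chi^2\>,\qquad M=\max_{u>0}u^3|f'(u)|\>.
\end{equation}
This bound is attained as $\chi\to0$ by $n$ adjacent windows at the maximizing
$u$. For classical particles $M=27e^{-3}\approx1.34$, and for fermions
$M\approx1.23$. With $n=1$ these values reproduce the coefficients $0.493$ of
Ref.~\cite{luo} and $0.478$ of Ref.~\cite{whitney} in the low-power expansions
of the efficiency. Those bounds thus describe a single bias. With the same
openings, $n$ biases give $n$ times as much power in the Carnot limit.

Our stationary engines attaining (\ref{eq:main2}) have $b_1\to0$, so in this
limit they work with the same hot reservoir as that of Ref.~\cite{luo}. Since
$M_3>27e^{-3}$, three wires exceed the classical scattering bound near $\eC$,
at any temperatures and without the free return lead.

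In conclusion, we have found the exact power--efficiency frontier of a
non-interacting, time-reversal symmetric engine with many wires, the exact rate
at which $n$ wires approach it, and the exact Carnot limit for each $n$. The
quadratic loss of power near Carnot's efficiency sets in only at deficits of
order $1/n$. Above that scale the loss is linear.

Finally, we state the limits of these results. When $n$ and $\chi$ are both
fixed, we have bounds on $p_n(\chi)$ but not its exact value, and the constants
in (\ref{eq:main3}) are not optimized. The upper bounds assume non-interacting
particles and time-reversal symmetry. The model also assumes ideal energy
sorting, one-dimensional openings, no phonon heat leak, and a separate load on
each wire. Within these assumptions, the number of distinct voltages is a
resource that can replace interactions in improving the trade-off between power
and efficiency.

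\begin{thebibliography}{99}
\bibitem{hpc} M. Horvat, T. Prosen and G. Casati, {\em An exactly solvable
model of a highly efficient thermoelectric engine}, arXiv:0905.3997 (2009).
\bibitem{mahan} G. D. Mahan and J. O. Sofo, Proc. Natl. Acad. Sci. USA
{\bf 93}, 7436 (1996).
\bibitem{humphrey} T. E. Humphrey, R. Newbury, R. P. Taylor and H. Linke,
Phys. Rev. Lett. {\bf 89}, 116801 (2002).
\bibitem{nano} M. Horvat, T. Prosen and G. Casati, {\em Nanocoolers},
arXiv:1107.5421 (2011).
\bibitem{whitney} R. S. Whitney, Phys. Rev. Lett. {\bf 112}, 130601 (2014);
Phys. Rev. B {\bf 91}, 115425 (2015).
\bibitem{luo} R. Luo, G. Benenti, G. Casati and J. Wang, Phys. Rev. Lett.
{\bf 121}, 080602 (2018), arXiv:1710.06646.
\bibitem{ding} S. Ding, X. Chen, Y. Xu and W. Duan, {\em Optimizing
thermoelectrics in the nonlinear quantum transport regime}, arXiv:2612.26224
(2026).
\bibitem{whitney3} R. S. Whitney, Entropy {\bf 18}, 208 (2016).
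\bibitem{brandner} K. Brandner and U. Seifert, Phys. Rev. E {\bf 91}, 012121
(2015).
\bibitem{devos} A. De Vos, J. Phys. D {\bf 13}, 839 (1980).
\bibitem{extra} {\em Improving photovoltaics by adding extra terminals to
extract hot carriers}, arXiv:2507.13279 (2025).
\bibitem{nielsen} F. Nielsen, IEEE Signal Process. Lett. {\bf 20}, 657 (2013).
\bibitem{panter} P. F. Panter and W. Dite, Proc. IRE {\bf 39}, 44 (1951).
\end{thebibliography}

\end{document}
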